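\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\Y}{\mathcal Y}
\newcommand{\M}{\mathcal M}
\newcommand{\Sc}{\mathscr S}
\newcommand{\bS}{\mathbf S}
\newcommand{\res}{\mathrm{res}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{The scattering map of the KdV on $\R$ down to the critical weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the range of the scattering map of the Korteweg--de Vries (KdV) equation on $H^s\cap L^2_M$ for all real $s\ge0$ and $M\ge3/2$, allowing bound states and zero energy resonances. On generic potentials with a fixed number of bound states the map is a real analytic diffeomorphism, and its difference with the Fourier transform is $1$-smoothing. Both the weight $3/2$ and the gain of one derivative are optimal. As an application, the difference of the KdV and Airy flows is $1$-smoothing for $s\ge 2M>1$, with no spectral hypothesis.
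\end{abstract}

\section{Introduction}

Since the work of Gardner, Greene, Kruskal and Miura \cite{GGKM}, the scattering transform of the operator $L(q)=-\partial_x^2+q$ has served as a nonlinear Fourier transform for the KdV equation on the line. It is therefore natural to ask on which spaces it is a change of coordinates, and how far it is from the linear Fourier transform. Maspero and Schaad \cite{MS} proved that it is a real analytic diffeomorphism, and a $1$-smoothing perturbation of the Fourier transform, on the generic potentials without bound states in $H^N\cap L^2_M$, for integers $N\ge0$ and $M\ge4$. Here $L^2_M=\jb{x}^{-M}L^2$ and $\jb x=(1+x^2)^{1/2}$.

The purpose of this paper is to obtain the optimal form of their theorem in this scale of spaces. We remove the spectral hypotheses and allow all real exponents down to, and including, the scale invariant weight $M=3/2$. At that weight $q$ need not have a finite first moment, so the classical theory of Faddeev and Marchenko does not apply, and the scattering coefficient may be unbounded at zero energy.

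We write $\F f(k)=\hat f(k)=\int e^{2ikx}f(x)\,dx$, $\check g=\F^{-1}g$ and $g^*(k)=g(-k)$, and we call $g$ \emph{symmetric} if $\bar g=g^*$. For $q\in L^1$, $\Im k\ge0$ and $k\ne0$, the Jost solutions of $L(q)f=k^2f$ are fixed by $f_1\sim e^{ikx}$ at $+\infty$ and $f_2\sim e^{-ikx}$ at $-\infty$. With $[f,g]=fg'-f'g$, put
\[
W(q,k)=[f_2(\cdot,k),f_1(\cdot,k)],\qquad S(q,k)=[f_1(\cdot,k),f_2(\cdot,-k)],
\]
the latter for real $k$. The reflection coefficients are $r_+=S^*/W$ and $r_-=S/W$.

Let $X^{s,M}$ be the space of real functions in $H^s\cap L^2_M$. We call $q$ \emph{resonant} if $L(q)y=0$ has a nonzero solution with $y=O(\jb x^{1/2})$, and \emph{generic} otherwise. For $M>3/2$, resonance is the usual condition $W(q,0)=0$. Let $\Q_n^{s,M}$ and $\Q_{n,\res}^{s,M}$ consist of the generic, respectively resonant, $q\in X^{s,M}$ with exactly $n$ bound states $-\kappa_j^2$. With the norming constants $c_j=\|f_1(\cdot,i\kappa_j)\|_{L^2}^{-2}$, the scattering map is
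\[
\bS(q)=(S(q,\cdot),\kappa,c),\qquad (\kappa,c)\in\D_n:=\{\kappa_1>\dots>\kappa_n>0,\ c_1,\dots,c_n>0\}.
\]

To describe its range, let $\zeta(k)=k/\jb k$ and
\[
H^M_\zeta=\{g\in H^{M-1}:\ \zeta g\in H^M\}.
\]
Put $I_\delta=\{|k|<\delta\}$ and $J_\delta=\{|k|>\delta/2\}$. Function spaces on these sets are spaces of restrictions. We denote by $\Sc^{M,s}$, respectively $\Sc_\res^{M,s}$, the set of symmetric $\sigma$ such that, for some $\delta>0$, one has $\sigma\in(H^M\cap L^2_s)(J_\delta)$ and
\begin{equation}\label{data}
\sigma=e^{h},\qquad\text{respectively}\qquad \sigma=2ik\sinh h\qquad\text{on } I_\delta ,
\end{equation}
where $h\in H^M_\zeta(I_\delta)$ is symmetric and $\sup|\Im h|<1$. The last condition makes $h$ unique, and by Lemma \ref{A1} it can always be met by decreasing $\delta$.

Both sets are real analytic Hilbert manifolds. Indeed, for fixed $\delta$ the pairs $(h,\sigma|_{J_\delta})$ form the submanifold cut out by \eqref{data} on $I_\delta\cap J_\delta$, a constraint which is submersive in $\sigma$, and decreasing $\delta$ is an open analytic embedding. For $M>3/2$, Lemma \ref{A2} and Hardy's inequality identify them with
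\begin{align*}
\Sc^{M,s}&=\{\sigma\in H^M_\zeta\cap L^2_s\ \text{symmetric}:\ \sigma(0)>0\},\\
\Sc_\res^{M,s}&=\{\sigma\in H^M\cap L^2_s\ \text{symmetric}:\ \sigma(0)=0\}.
\end{align*}
The first of these is the target space of \cite{MS}. For $M=3/2$ the function $h$ may be unbounded, and there is no such simplification.

\begin{theorem}\label{main}
Let $s\ge0$ and $M\ge3/2$ be real. Then $X^{s,M}$ is the disjoint union of the open sets $\Q_n^{s,M}$ and the real analytic hypersurfaces $\Q_{n,\res}^{s,M}$, $n\ge0$, and the following holds.
\begin{enumerate}[(i)]
\item $\bS:\Q_n^{s,M}\to(-1)^n\Sc^{M,s}\times\D_n$ is a real analytic diffeomorphism.
\item $\bS:\Q_{n,\res}^{s,M}\to\Sc^{M,s}_\res\times\D_n$ is a homeomorphism. If $M>3/2$ it is a real analytic diffeomorphism.
\item $A:=S-\F$ is real analytic from all of $X^{s,M}$ to $L^2_{s+1}$. The map $B(\sigma,\kappa,c):=\bS^{-1}(\sigma,\kappa,c)-\F^{-1}\sigma$ is continuous into $H^{s+1}$, and real analytic whenever $\bS^{-1}$ is. If $M>3/2$, the target spaces can be replaced by $H^M_\zeta\cap L^2_{s+1}$ and $H^{s+1}\cap L^2_{M-1}$.
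\end{enumerate}
\end{theorem}

The main theorem of \cite{MS} is contained in the case $n=0$ of (i) and (iii). Our second result says that the three limitations in Theorem \ref{main} are necessary.

\begin{theorem}\label{sharp}
Let $s\ge0$.
\begin{enumerate}[(i)]
\item If $1/2<M<3/2$, then $S$ is not injective on the potentials in $X^{s,M}$ without eigenvalues, and the potentials with infinitely many bound states are dense in $X^{s,M}$.
\item There is a compactly supported $q\in H^s$, generic and without bound states, such that $A(q)\notin L^2_{s+1+\varepsilon}$ for all $\varepsilon>0$.
\item The homeomorphism $\bS:\Q^{s,3/2}_{0,\res}\to\Sc_\res^{3/2,s}$ is not real analytic.
\end{enumerate}
\end{theorem}

Finally, let $U^t_{KdV}$ and $U^t_{Airy}$ be the flows of $u_t=-u_{xxx}+6uu_x$ and $v_t=-v_{xxx}$. The sign of the nonlinearity is the one for which $L(u)$ is isospectral.

\begin{theorem}\label{flow}
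Let $s\ge2M>1$. Then $(q,t)\mapsto U^t_{KdV}(q)-U^t_{Airy}(q)$ is continuous from $X^{s,M}\times\R$ to $H^{s+1}$. If $M\ge3/2$, the sets $\Q_n^{s,M}$ and $\Q_{n,\res}^{s,M}$ are invariant under the KdV flow.
\end{theorem}

In \cite{MS} this gain is obtained for $q\in\Q_0^{s,M}$ and integers $s\ge2M\ge8$. We do not claim that the range in Theorem \ref{flow} is optimal.

\medskip
\noindent\emph{Outline of the proof.} In Section 2 we show that the logarithm of the Jost function of a small potential on a half-line lies in $H^M_\zeta$. Instead of estimating it directly, we apply the inverse function theorem to the Marchenko equation, whose kernel is Hilbert--Schmidt down to $M=3/2$. Section 3 treats the direct problem and Section 4 the inverse problem. There the smoothing of $A$ reduces everything to $s=0$, and the classical theory is needed only on dense sets. Theorems \ref{sharp} and \ref{flow} are proved in Section 5. Appendix \ref{app} contains the calculus in $H^M_\zeta$.

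\medskip
\noindent\emph{Related works.} The coordinate $S$ and its analytic theory go back to Kappeler and Trubowitz \cite{KT1,KT2}. They included bound states, but worked with integer weights at least $3$, in spaces which the KdV flow does not preserve. A gain of one derivative in $L^1$-based spaces is due to Novikov \cite{No}.

Hryniv, Mykytyuk and Perry \cite{HMP} consider potentials $q=u'+u^2$ without bound states, with $u\in L^2_a$ on each half-line and $a>1/2$. They show that $q\mapsto r_\pm$ is a locally bi-Lipschitz bijection onto an explicit subset of $H^a$. Their decay condition corresponds to $M=a+1>3/2$, and their proof uses $u\in L^1$, which fails at $M=3/2$. On the other hand they allow distributions, which we do not treat. We borrow from them the use of separate Riccati representatives on the two half-lines.

The case $M=3/2$ of Theorem \ref{main} is a statement of strong Szeg\H o type. Its closest relatives are the results of Ryckman \cite{Ry} and of Golinskii, Kheifets and Yuditskii \cite{GKY} for half-line Jacobi matrices. The loss of uniqueness for potentials with $x^{-2}$ tails was discovered by Abraham, DeFacio and Moses \cite{ADM}, and the example in Theorem \ref{sharp}(i) is of their type. See Rybkin \cite{Rb} for integrable potentials supported on a half-line, and Correia and Silva \cite{CS} for nonlinear smoothing by normal form methods.

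\section{Jost solutions}

Until the end of Section 4 we fix $M\ge3/2$. Function spaces are complex unless stated otherwise. We abbreviate
\[
Z=H^M_\zeta,\qquad Z_b=Z\cap L^\infty,\qquad \Y=\{F\in L^2_{M-1}:F'\in L^2_M\},\qquad Y=\F\Y=\jb k^{-1}Z,
\]
and $P=\F\,\mathbf 1_{\R_+}\F^{-1}$. Elements of $PZ$ extend to $\{\Im k\ge0,\ k\neq0\}$. By Hardy's inequality, $F\mapsto F'$ is an isomorphism $\Y(\R_+)\to L^2_M(\R_+)$, and $|F(x)|\le C\jb x^{-1}\|F\|_\Y$.

\begin{proposition}\label{jost}
There are a ball $\mathcal B\subset L^2_M(\R_+)$ centred at $0$ and analytic maps $u:\mathcal B\to\Y(\R_+)$ and $\psi,\tilde\psi:\mathcal B\to PZ$ such that $q=u'+u^2$ and
\begin{equation}\label{jostlog}
f_1(0,k)=e^{\psi(k)},\qquad (f_1'-uf_1)(0,k)=ik\,e^{\tilde\psi(k)}\qquad(\Im k\ge0,\ k\ne0).
\end{equation}
If $q$ is real, then $u$ is real, $\psi$ and $\tilde\psi$ are symmetric, and for real $k\neq0$
\begin{equation}\label{wr}
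e^{\Re(\psi+\tilde\psi)}\cos\Im(\psi-\tilde\psi)=1 .
\end{equation}
\end{proposition}

We first study the Marchenko equation. For $F\in\Y(\R_+)$ and $x\ge0$, let $F_x=F(x+\cdot)$, and let $K_x$ be the operator on $L^2(\R_+)$ with kernel $F(x+y+z)$. Let $\mathcal U$ be the set of $F$ for which $G_x=(1+K_x)^{-1}$ exists for all $x\ge0$. The solution of the Marchenko equation $(1+K_x)E(x,\cdot)=-F_x$ produces the potential
\[
\M(F)(x):=-\partial_xE(x,0)=\partial_x\big(F(x)-(F_x,G_xF_x)\big),
\]
where $(\cdot,\cdot)$ is the bilinear pairing on $L^2(\R_+)$.

\begin{lemma}\label{mar}
The set $\mathcal U$ is an open neighbourhood of $0$, the map $\M:\mathcal U\to L^2_M(\R_+)$ is analytic, and $d_0\M(F)=F'$.
\end{lemma}

\begin{proof}
Since $\|K_x\|_{HS}^2=\int_x^\infty(t-x)|F(t)|^2dt$ and $M-1\ge1/2$, the map $x\mapsto K_x$ is $C^1$ in the Hilbert--Schmidt norm, is bounded by $\|F\|_\Y$, and tends to $0$ at infinity. Hence $\mathcal U$ is open, and $(G_x)_{x\ge0}$ is analytic in $F$ for the norm $\sup_x\|G_x\|$. We have
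\[
\M(F)=F'-2(F_x',G_xF_x)+(G_xF_x,K_x'G_xF_x).
\]
Now $\|F_x\|_{L^2}\le\jb x^{-1/2}\|F\|_\Y$, and by Fubini's theorem
\[
\int_0^\infty\Big(\jb x^{2M-1}\|F_x'\|_{L^2}^2+\jb x^{2M-2}\|K_x'\|_{HS}^2\Big)dx\le2\|F'\|^2_{L^2_M}.
\]
So the last two terms of $\M(F)$ are bounded multilinear expressions in $F$ and $(G_x)$ with values in $L^2_M$, at least quadratic in $F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{jost}]
Let $\mathcal O$ be the space of odd $\eta\in L^2$ with $\check\eta|_{\R_+}\in\Y(\R_+)$, normed by this restriction. Each $\eta\in\mathcal O$ is a multiple of $k/(1+4k^2)$ plus an odd element of $Y$. By Lemmas \ref{A1} and \ref{A2}(a), $\eta\in Z_b$, and $\jb k\eta$ is a multiplier of $Z_b$. Therefore
\[
\jb k(e^\eta-1-\eta)=\jb k\eta\cdot\frac{e^\eta-1-\eta}{\eta}
\]
lies in $Z_b$ and is analytic in $\eta$. It follows that
\[
\Psi(\eta):=\M\big(\F^{-1}(1-e^\eta)|_{\R_+}\big)
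\]
is analytic from a neighbourhood of $0$ in $\mathcal O$ to $L^2_M(\R_+)$. Its differential at $0$ is the isomorphism $\eta\mapsto-\check\eta'|_{\R_+}$. We define $\psi(q)=P\Psi^{-1}(q)$ for small $q$.

To identify $\psi$, let $q\in C_c^\infty(\R_+)$ be real and let $\lambda$ be real and small. Then $f:=f_1(\lambda q,0,\cdot)$ equals $1+\hat E$, where the transformation kernel $E$ is supported in a fixed interval $[0,a]$ and $\|E\|_{C^1(\R_+)}=O(\lambda)$. The functions on $\R_+$ with $E,E'\in L^2_M$ form a convolution algebra. Hence $\eta=\log f-\log f^*$ is $O(\lambda)$ in $\mathcal O$, and $P\eta=\log f$.

When $f$ has no zeros in $\Im k\ge0$, as is the case here, Marchenko's theorem for the half-line \cite[\S3.2]{Ma} states that the potential is $\M(F)$ with $F(x)=\frac1\pi\int(1-f^*/f)e^{2ikx}dk$. That is, $\Psi(\eta)=\lambda q$. So the first identity in \eqref{jostlog} holds for $\lambda q$. Both of its sides are analytic in the potential. Their homogeneous Taylor polynomials at $0$ agree on real $q\in C_c^\infty(\R_+)$, hence everywhere, and the identity holds on a ball.

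The map $u\mapsto u'+u^2$ is analytic from $\Y(\R_+)$ to $L^2_M(\R_+)$, with invertible differential at $0$. This defines $u(q)$ on a smaller ball. The function $(f_1'-uf_1)/(ik)$ is the Jost solution of the potential $u^2-u'$, so we may take $\tilde\psi=\psi(u^2-u')$. All these constructions preserve reality. Finally, \eqref{wr} is the identity $[f_1(\cdot,k),f_1(\cdot,-k)]=-2ik$.
\end{proof}

\section{Smoothing properties of the scattering map}

In this section we prove the assertions of Theorem \ref{main} on the direct problem. Energies away from zero and near zero are treated separately.

\subsection{Energies away from zero}

\begin{proposition}\label{high}
For $s\ge0$ and $\delta>0$, the map $A$ is entire from $H^s\cap L^1$ to $L^2_{s+1}(J_\delta)$, and from $L^2_M$ to $H^M(J_\delta)$.
\end{proposition}

As in \cite{MS}, we use the Born series $A(q)=\sum_{m\ge1}k^{-m}S_m(q)$, where
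\[
S_m(q)=\int_{t_0<\dots<t_m}e^{ik(t_0+t_m)}\prod_{j=1}^m\sin k(t_j-t_{j-1})\prod_{j=0}^mq(t_j)\,dt .
\]
Multiplication by $k^{-m}$ has norm at most $C_\delta^m$ from $L^2_s(J_\delta)$ to $L^2_{s+1}(J_\delta)$, and on $H^M(J_\delta)$. So Proposition \ref{high} follows from the next lemma.

\begin{lemma}\label{born}
There is $C=C(s,M)$ such that for all $m\ge1$
\[
\|S_m(q)\|_{H^M}\le\frac{C^m}{m!}\|q\|_{L^1}^m\|q\|_{L^2_M},\qquad
\|S_m(q)\|_{L^2_s}\le\frac{C^m}{m!}\|q\|_{L^1}^m\|q\|_{H^s}.
\]
\end{lemma}

\begin{proof}
Expanding the sines, we write $S_m(q)$ as an average, with unimodular coefficients, of terms $T(q,\dots,q)$, where
\[
T(q_0,\dots,q_m)(k)=\int_{t_0<\dots<t_m}e^{2ik\,\nu\cdot t}\prod_jq_j(t_j)\,dt .
\]
Here $\nu_j=(\epsilon_j-\epsilon_{j+1})/2$ with $\epsilon_j=\pm1$, $\epsilon_0=1$ and $\epsilon_{m+1}=-1$. The nonzero entries of $\nu$ thus read $1,-1,\dots,1$.

Suppose that $|q_i|\le p$ for $i\ne j$. Integrating first in $t_j$, and using the theorems of Plancherel and Minkowski for the first bound, we get
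\begin{equation}\label{two}
\|T\|_{L^2}\le C\|q_j\|_{L^2}\frac{\|p\|_{L^1}^m}{m!}\quad(\nu_j\ne0),\qquad
\|T\|_{L^\infty}\le\sup_{a<b}\Big|\int_a^bq_j\Big|\,\frac{\|p\|_{L^1}^m}{m!}\quad(\nu_j=0).
\end{equation}
This settles the case $s=0$. Next, $\check T$ is the image of the measure $\prod q_j(t_j)dt$ under $t\mapsto\nu\cdot t$, and $\nu\cdot t$ lies between the first and the last $t_j$ with $\nu_j\ne0$. The weight $\jb{\nu\cdot t}^M$ can therefore be moved onto one of these two variables, and \eqref{two} gives the $H^M$ bound.

Let $s>0$. Translating all $q_j$ by $y$ multiplies $T$ by $e^{2iky}$. If all $\hat q_j$ are supported in $[-\mu,\mu]$, we differentiate $l$ times in $y$ and use Bernstein's inequality to get $|k|^l|T(k)|\le((m+1)\mu)^l\prod\|q_j\|_{L^1}$. Letting $l\to\infty$ shows that $T$ vanishes for $|k|>(m+1)\mu$.

For dyadic $\lambda\ge1$ take $\mu=\lambda/(2m+2)$. By a smooth frequency cutoff split $q=q^{\rm lo}+q^{\rm hi}$, with frequencies in $|k|\le\mu$ and $|k|\ge\mu/2$ respectively. For $\lambda\le|k|\le2\lambda$,
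\[
T(q,\dots,q)=\sum_{j=0}^mT(q^{\rm lo},\dots,q^{\rm lo},q^{\rm hi},q,\dots,q),
\]
with $q^{\rm hi}$ in position $j$. Put $p=|q|+|q^{\rm lo}|$ and $e_\lambda=\|\hat q\|_{L^2(|k|\ge\mu/2)}$. Then
\[
\|p\|_{L^1}\le C\|q\|_{L^1},\qquad \|q^{\rm hi}\|_{L^2}\le Ce_\lambda,\qquad \Big|\int_a^bq^{\rm hi}\Big|\le C\mu^{-1/2}e_\lambda .
\]
By \eqref{two}, the $L^2$ norm of $T(q,\dots,q)$ on $\lambda\le|k|\le2\lambda$ is at most $(m+1)^{3/2}C^m\|q\|_{L^1}^me_\lambda/m!$. Since $\sum_\lambda\lambda^{2s}e_\lambda^2\le C(m+1)^{2s}\|q\|_{H^s}^2$, the lemma follows.
\end{proof}

\subsection{Energies near zero}

Fix $q_0\in X^{0,M}$. Choose $R$ so large that $q(R+\cdot)$ and $q(-R-\cdot)$ lie in $\mathcal B$ for all $q$ in a complex neighbourhood $V$ of $q_0$. Let $u_j,\psi_j,\tilde\psi_j$, $j=1,2$, be the functions that Proposition \ref{jost} assigns to these two tails. For solutions of $L(q)y=k^2y$, define the transfer matrix by
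\[
\begin{pmatrix}y\\y'-u_1(0)y\end{pmatrix}(R)=\begin{pmatrix}\beta&\omega\\ \alpha&\gamma\end{pmatrix}\begin{pmatrix}y\\y'+u_2(0)y\end{pmatrix}(-R).
\]
It has determinant $1$, and its entries are analytic in $(q,k^2)\in V\times\C$. For $y=f_1$ the vector on the left is $e^{ikR}(e^{\psi_1},ike^{\tilde\psi_1})$. For $y=f_2$ the vector on the right is $e^{ikR}(e^{\psi_2},-ike^{\tilde\psi_2})$. Computing Wronskians at $x=R$ gives
\begin{align}
e^{-2ikR}W&=-\alpha e^{\psi_1+\psi_2}+ik\big(\beta e^{\tilde\psi_1+\psi_2}+\gamma e^{\psi_1+\tilde\psi_2}\big)+k^2\omega e^{\tilde\psi_1+\tilde\psi_2},\label{W}\\
S&=\alpha e^{\psi_1+\psi_2^*}+ik\big(\gamma e^{\psi_1+\tilde\psi_2^*}-\beta e^{\tilde\psi_1+\psi_2^*}\big)+k^2\omega e^{\tilde\psi_1+\tilde\psi_2^*}.\label{S}
\end{align}
By Lemma \ref{A1}, after shrinking $V$, all the exponentials on the right and their reciprocals are $O(|k|^{-\varepsilon})$ as $k\to0$, for each $\varepsilon>0$ and uniformly on $V$. Thus $S$ is analytic from $V$ to $L^2(I_1)$. If $M>3/2$, it is analytic from $V$ to $Z(I_1)$, by Lemma \ref{A2}(a). Together with Proposition \ref{high}, this proves the assertions on $A$ in Theorem \ref{main}(iii).

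\begin{lemma}\label{strata}
A real $q\in V$ is resonant if and only if $\alpha(q,0)=0$. The sets $\Q_n^{s,M}$ are open, the sets $\Q_{n,\res}^{s,M}$ are real analytic hypersurfaces, and together they partition $X^{s,M}$. On each of them $(\kappa,c)$ is real analytic. On $\Q_n^{s,M}\cap V$ one has $(-1)^n\alpha(q,0)>0$. For $s=0$, the compactly supported potentials are dense in each of these sets.
\end{lemma}

\begin{proof}
For $x\ge R$, the function $y_+=\exp\int_0^{x-R}u_1$ solves $L(q)y=0$. As $u_1\in L^2_{1/2}$, we have $|\log y_+|=O(\log^{1/2}x)$. Hence the second solution $y_+\int_R^xy_+^{-2}$ grows faster than $x^{3/4}$. The same holds at $-\infty$, which gives the first claim.

Let $q_0$ be resonant, and let $0\ne\varphi\in C_c^\infty(-R,R)$ be nonnegative. By variation of constants, the derivative of $\alpha(\cdot,0)$ at $q_0$ in the direction $\varphi$ is $\beta(q_0,0)\int\varphi y_+^2$. This is nonzero, since $\beta\gamma=1$ at $(q_0,0)$. So the resonant set is a hypersurface. Moreover $q_0$ is a limit in $X^{0,M}$ of resonant potentials $q_0\mathbf 1_{[-l,l]}+\tau_l\varphi$ with $\tau_l\to0$.

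We recall standard facts, valid for real $q\in L^1$ (see \cite{DT}). The function $W$ is analytic in $q$ and in $\Im k>0$, and $W=2ik+O(1)$ at infinity, locally uniformly in $q$. Its zeros in $\Im k>0$ are the points $i\kappa_j$. They are simple, and
\begin{equation}\label{norming}
c_j=\frac{2i\kappa_j}{\partial_kW(i\kappa_j)}\,\frac{f_2(x,i\kappa_j)}{f_1(x,i\kappa_j)}.
\end{equation}
Now put $k=i\tau$ in \eqref{W}, with $\tau>0$ small, so that the exponentials are positive. If $q_0$ is generic, the first term dominates, uniformly near $q_0$. If $q_0$ is resonant and $q$ ranges over the resonant potentials near $q_0$, then $\alpha=O(\tau^2)$, while $\beta$ and $\gamma$ have the same sign. So the middle term dominates.

In both cases there is no zero with $\tau$ in a fixed interval $(0,\tau_0)$. Hence $n$ is finite, and it is locally constant on the generic set and on the resonant set. The $\kappa_j$ are analytic by the implicit function theorem, and the $c_j$ by \eqref{norming}. Finally, $W(i\tau)$ is negative for large $\tau$ and changes sign $n$ times, which gives the sign of $\alpha(q,0)$.
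\end{proof}

To shorten the statements, we call a map \emph{regular} if it is real analytic, except in the resonant case with $M=3/2$, where regular means continuous.

\begin{proposition}\label{direct}
The map $\bS$ is regular from $\Q_n^{s,M}$ to $(-1)^n\Sc^{M,s}\times\D_n$, and from $\Q_{n,\res}^{s,M}$ to $\Sc_\res^{M,s}\times\D_n$.
\end{proposition}

\begin{proof}
By Proposition \ref{high} and Lemma \ref{strata}, it remains to construct $h$ for $q$ near $q_0$. In both cases below, $\xi$ denotes a sum of terms $k\,a(k)e^{g}$, where $a$ is holomorphic near $0$, $g\in Z$, and both are analytic in $q$. By Lemmas \ref{A1} and \ref{A2}(b), such a sum is analytic in $q$ with values in $Z_b(I_\delta)$, and $|\xi|\le C|k|^{1/2}$.

If $q_0$ is generic, \eqref{S} reads $S=\alpha e^{\psi_1+\psi_2^*}(1+\xi)$. For small $\delta$ we thus have $S=(-1)^ne^h$ on $I_\delta$, with
\[
h=\psi_1+\psi_2^*+\log\big((-1)^n\alpha\big)+\log(1+\xi).
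\]
This is analytic in $q$ by Lemma \ref{A2}(a).

Now let $q_0$ and $q$ be resonant. Then $\alpha/k^2$ is entire in $k$, and $\beta\gamma=1$ at $k=0$. Let $\varsigma$ be the sign of $\beta(q_0,0)$. Define $p,g\in Z(I_\delta)$ by
\[
p+g=\psi_1+\tilde\psi_2^*+\log(\varsigma\gamma),\qquad p-g=\tilde\psi_1+\psi_2^*+\log(\varsigma\beta).
\]
Then \eqref{S} reads
\[
S=2ik\,\varsigma\,(e^p\sinh g+\xi).
\]
By Lemma \ref{A1}, the imaginary parts of $\psi_j$ and $\tilde\psi_j$ tend to $0$ as $k\to0$, and they depend continuously on $q$ in $L^\infty$. By \eqref{wr}, we can therefore make $p$, $\Im g$ and $\xi$ uniformly small, by shrinking $\delta$ and the neighbourhood of $q_0$.

The equation $\sinh(g+\Phi)=e^p\sinh g+\xi$ is equivalent to
\[
\sinh\Phi+(\cosh\Phi-1)\tanh g=(e^p-1)\tanh g+\xi/\cosh g .
\]
Both $\tanh g$ and $1/\cosh g$ are bounded on the strip $|\Im g|<1$. So this equation has a unique small solution $\Phi(g,p,\xi)=O(|p|+|\xi|)$, holomorphic on a region $\{|\Im g|<1,\ |p|+|\xi|<\varepsilon_0\}$. By Cauchy's estimates all its derivatives are bounded on a smaller region. After a cutoff in $\Im g$, $p$ and $\xi$, Lemma \ref{A2}(c) shows that $h=\varsigma(g+\Phi(g,p,\xi))$ lies in $Z(I_\delta)$ and is continuous in $q$. It is symmetric, and $S=2ik\sinh h$.

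If $M>3/2$, then $S/(2ik)$ is analytic in $q$ with values in the algebra $Z(I_\delta)$, and so is $h$, by Lemma \ref{A2}(a).
\end{proof}

\section{Inverse scattering map}

We now complete the proof of Theorem \ref{main}. Let $d=(\sigma,\kappa,c)$ belong to $(-1)^n\Sc^{M,0}\times\D_n$ or to $\Sc_\res^{M,0}\times\D_n$. Put $w_0=2i(k+i)$ in the first case and $w_0=2ik$ in the second. Adapting the construction of \cite{KT1,MS}, define
\begin{gather*}
\ell=\log\frac{4k^2+\sigma\sigma^*}{w_0w_0^*},\qquad
w=w_0\,e^{P\ell}\prod_{j=1}^n\frac{k-i\kappa_j}{k+i\kappa_j},\qquad
\rho_+=\frac{\sigma^*}{w},\qquad\rho_-=\frac\sigma w,\\
c_j^+=c_j,\qquad c_j^-=\frac{-4\kappa_j^2}{c_j\,w'(i\kappa_j)^2},\qquad
F_\pm(x)=\frac1\pi\int\rho_\pm(k)e^{2ikx}dk+2\sum_jc_j^\pm e^{-2\kappa_jx}.
\end{gather*}

\begin{proposition}\label{inv}
The maps $d\mapsto\ell\in Z$ and $d\mapsto F_\pm\in\mathcal U$ are well defined and regular. Consequently
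\[
\mathcal R(d)(\pm x):=\M(F_\pm)(x),\qquad x>0,
\]
defines a regular map $\mathcal R$ with values in $X^{0,M}$.
\end{proposition}

\begin{proof}
On $J_\delta$, the function $\ell$ is analytic in $\sigma$ with values in the algebra $H^M$. On $I_\delta$, with $\delta$ small, we have in the generic case
\begin{align*}
\ell&=h+h^*+\log(1+4k^2e^{-h-h^*})-\log(4k^2+4),\\
\sigma e^{-\ell/2}&=(-1)^n\,2\jb k\,e^{(h-h^*)/2}\,(1+4k^2e^{-h-h^*})^{-1/2}.
\end{align*}
By Lemmas \ref{A1} and \ref{A2}, these are analytic in $h$ with values in $Z(I_\delta)$ and $Z_b(I_\delta)$ respectively. Write $P\ell=\ell/2+\theta$. The function $\theta\in Z$ is odd, so it lies in $Z_b$, and $\sigma e^{-P\ell}=\sigma e^{-\ell/2}e^{-\theta}$ is analytic with values in $Z_b(I_\delta)$.

In the resonant case write $h=a+ib$ with $a,b$ real, and note that $\theta$ is purely imaginary. Then
\[
\ell=\log(\cosh^2a+\sin^2b),\qquad
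\frac{\sigma}{w_0}e^{-P\ell}=\frac{\tanh a\cos b+i\sin b}{(1+\sin^2b/\cosh^2a)^{1/2}}\,e^{-\theta}.
\]
As functions of the real variables $a,b,\Im\theta$, both expressions have bounded derivatives of all positive orders. By Lemma \ref{A2}(c), they are continuous in $h$ with values in $Z(I_\delta)$. If $M>3/2$ they are analytic, by Lemma \ref{A2}(a).

The same arguments apply with $\sigma^*$ in the numerator. On $J_\delta$ the functions $\jb k\rho_\pm$ are regular with values in $H^M$. Hence $\rho_\pm\in Y$ and $F_\pm\in\Y(\R_+)$ are regular in $d$.

The function $w$ is real on the imaginary axis, so $c_j^-$ is positive. Also $|w|^2=4k^2+|\sigma|^2$ on $\R$, so $|\rho_\pm|<1$ for $k\ne0$. For real $v\in L^2(\R_+)$, $v\neq0$, it follows that
\[
(v,(1+K_x)v)\ge\frac1\pi\int(1-|\rho_\pm|)\,|\hat v|^2dk+2\sum_jc_j^\pm e^{-2\kappa_jx}\hat v(i\kappa_j)^2>0 .
\]
As $K_x$ is compact with a real kernel, $F_\pm\in\mathcal U$. Lemma \ref{mar} concludes the proof.
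\end{proof}

We use the following part of the classical theory.

\begin{theorem}[Faddeev, Marchenko; see {\cite[\S3.5]{Ma}} and \cite{DT}]\label{FM}
\leavevmode
\begin{enumerate}[(a)]
\item Let $q$ be real with $\int\jb x|q|<\infty$, and let $S(q,\cdot)$ be smooth on $\R$. Then the formulas above, applied to $d=\bS(q)$, give $w=W(q,\cdot)$ and $q(\pm x)=\M(F_\pm)(x)$ for $x>0$.
\item Let $(\kappa,c)\in\D_n$, and let $\sigma\in C_c^\infty(\R)$ be symmetric with $(-1)^n\sigma(0)\ge0$. Then $(\sigma,\kappa,c)=\bS(q)$ for some real $q$ with $\int\jb x|q|<\infty$.
\end{enumerate}
\end{theorem}

Part (a) consists of the dispersion formula for the transmission coefficient and the two Marchenko equations. Part (b) is a special case of the characterization of scattering data. Its hypotheses hold because $\rho_\pm\in C_c^\infty$, $|\rho_\pm|<1$ for $k\neq0$, $t=2ik/w=1+O(1/k)$, and either $t(0)\ne0$, or $t$ has a simple zero at $0$ and $\rho_\pm(0)=-1$.

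\begin{proof}[Proof of Theorem \ref{main}: inverse part]
Let first $s=0$. By Theorem \ref{FM}(a), $\mathcal R(\bS(q))=q$ for compactly supported $q$. By Lemma \ref{strata} and Propositions \ref{direct} and \ref{inv}, this identity extends to all of $\Q_n^{0,M}$ and $\Q_{n,\res}^{0,M}$.

Conversely, let $d=(\sigma,\kappa,c)$ be given. Approximate $h$ on $I_\delta$ and $\sigma$ on $J_\delta$ by symmetric functions in $C_c^\infty$, and glue the results with a cutoff. This gives data $d_l=(\sigma_l,\kappa,c)\to d$ in the same manifold, with $\sigma_l\in C_c^\infty$. By Theorem \ref{FM}, $q_l=\mathcal R(d_l)$ satisfies $\bS(q_l)=d_l$.

By Proposition \ref{inv}, $q_l\to q:=\mathcal R(d)$ in $L^2_M\subset L^1$, so the Jost solutions converge for each $k\ne0$. Hence $S(q,\cdot)=\sigma$, and $W(q,\cdot)=w$ in $\Im k>0$. The bound states of $q$ are therefore exactly the $-\kappa_j^2$, and by \eqref{norming} its norming constants are the $c_j$.

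By Lemma \ref{A1}, elements of $\pm\Sc^{M,0}$ exceed $|k|^{1/2}$ in modulus near $0$, while elements of $\Sc^{M,0}_\res$ are $o(|k|^{1/2})$. So Proposition \ref{direct} shows that $q$ is generic or resonant according to the type of $\sigma$. Thus $\bS^{-1}=\mathcal R$, which proves (i) and (ii) for $s=0$.

Let now $s>0$, and restrict $\mathcal R$ to data of regularity $s$. Take $\chi\in C_c^\infty$ equal to $1$ near $0$. For $q=\mathcal R(d)$ we have
\[
\hat q=\chi\hat q+(1-\chi)\sigma-(1-\chi)A(q).
\]
If $\mathcal R$ is regular into $X^{s',M}$, this identity and Proposition \ref{high} show that it is regular into $X^{\min(s,s'+1),M}$. Starting from $s'=0$, we reach $s$ in finitely many steps.

Finally, $B=-\F^{-1}\circ A\circ\bS^{-1}$ and $\F^{-1}Z\subset L^2_{M-1}$, which gives the remaining part of (iii).
\end{proof}

\section{Proof of Theorems \ref{sharp} and \ref{flow}}

\begin{proof}[Proof of Theorem \ref{sharp}]
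(i) Let $0\ne q_0\in C_c^\infty$ be nonnegative. Let $y_\pm$ be the solution of $y''=q_0y$ that equals $1$ near $\pm\infty$. It is positive, and it is affine and nonconstant near $\mp\infty$. Put $v_\pm=y_\pm'/y_\pm$ and $q_\pm=v_\pm^2-v_\pm'$. Then $q_\pm$ vanishes near $\pm\infty$ and has the form $2(x-a_\pm)^{-2}$ near $\mp\infty$. So $q_+\ne q_-$, and both belong to $X^{s,M}$ for $M<3/2$.

The operators $L(q_\pm)$ are nonnegative and are free on a half-line, so they have no eigenvalues. The operator $\partial_x-v_\pm$ maps the Jost solutions $f_1$, $f_2$ of $q_0$ to $ik$, respectively $-ik$, times those of $q_\pm$, and it multiplies Wronskians by $k^2$. Hence $S(q_+)=S(q_-)=-S(q_0)$.

For the second claim, subtract $\varepsilon\jb x^{-a}$, with $M+\frac12<a<2$ and $\varepsilon>0$, from a compactly supported potential. By Kneser's criterion the result has infinitely many bound states.

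(ii) Let $Q(x)=\int_{-\infty}^xq$. Then $2iS_1(q)=\F\big(q\,(2Q-Q(\infty))\big)$. By Lemma \ref{born}, $A(q)-S_1(q)/k\in L^2_{s+2}(J_1)$. So if $A(q)\in L^2_{s+1+\varepsilon}$ with $0<\varepsilon\le1$, then $q\,(2Q-Q(\infty))\in H^{s+\varepsilon}$.

Take $q\ge0$ supported in $[0,1]$, smooth away from $0$, and equal to $x^{s-1/2}/|\log x|$ for small $x>0$. It is generic without bound states and lies in $H^s$, but it is not in $H^{s+\varepsilon}$ near $0$. Near $0$ the factor $2Q-Q(\infty)$ does not vanish, and its reciprocal lies in $H^{s+1}$, so it is a multiplier of $H^{s+\varepsilon}$. This is a contradiction.

(iii) Let $u(x)=(x^2+4)^{-1/2}/\log(x^2+4)$, and put $q_{\lambda,y}=(\lambda u'+\lambda^2u^2)(\cdot-y)$. This family is analytic near $(0,0)\in\C^2$ with values in $H^s\cap L^2_{3/2}$. For real parameters $L(q_{\lambda,y})\ge0$, and $\exp(\lambda\int_0^{x-y}u)$ is a resonance, so $q_{\lambda,y}\in\Q_{0,\res}^{s,3/2}$.

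Put $b(\lambda,k)=S(q_{\lambda,0},k)/(2ik)$. If $\bS$ were analytic at $0$, there would be $\delta,r>0$ and a function $h(\lambda,y,k)$, holomorphic in $|\lambda|,|y|<r$, with
\[
\sinh h(\lambda,y,k)=e^{2iky}b(\lambda,k)\qquad(0<|k|<\delta).
\]
We have $b(0,k)=0$ and $\partial_\lambda b(0,k)=-\hat u(k)$. The function $\hat u$ is unbounded near $0$, because $u$ is positive, $u\notin L^1$ and $u'\in L^1$.

By Landau's theorem, a holomorphic function on $|\lambda|<r$ that vanishes at $0$ and omits $\pm i$ has derivative at most $C/r$ at $0$. Hence $b(\lambda,k)^2=-1$ for some $|\lambda|<r$ and $0<|k|<\delta$. For these values, $\cosh^2h(\lambda,y,k)=1-e^{4iky}$ has a simple zero at $y=0$. This is impossible for the square of a holomorphic function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}]
KdV is globally well posed in $H^s$ for $s\ge1$ \cite{KPV}. For Schwartz solutions and $\varpi=\jb x^{2M}$,
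\[
\frac d{dt}\int\varpi u^2=\int\big(\varpi'''u^2-3\varpi'u_x^2-4\varpi'u^3\big).
\]
The interpolation inequality \cite[Lemma 4]{NP} gives $\|u_x\|_{L^2_{M-1/2}}\le C(\|u\|_{L^2_M}+\|u\|_{H^{2M}})$. By Gronwall's lemma and approximation, $(q,t)\mapsto u(t)=U^t_{KdV}(q)$ is locally bounded from $X^{s,M}\times\R$ to $L^2_M$. As it is continuous into $H^s$ and $M>1/2$, it is continuous into $H^s\cap L^1$.

The identities $S(u(t),k)=e^{-8ik^3t}S(q,k)$ and $W(u(t),k)=W(q,k)$ of \cite{GGKM} therefore extend from Schwartz data to all $q\in X^{s,M}$. For $M\ge3/2$ they give the invariance statement, by Theorem \ref{main}. They also give
\[
\F\big(U^t_{KdV}(q)-U^t_{Airy}(q)\big)=e^{-8ik^3t}A(q)-A(u(t)).
\]
By Proposition \ref{high}, the right side is continuous in $(q,t)$ with values in $L^2_{s+1}(J_1)$. The left side is continuous with values in $L^2$, which controls the remaining frequencies.
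\end{proof}

\appendix
\section{Auxiliary results}\label{app}

Let $M\ge3/2$. Smooth functions with bounded derivatives of all orders $\ge 0$ are multipliers of $Z$, and a cutoff at $|k|\sim1$ shows that $Z=Y+H^M$. In particular, Schwartz functions are dense in $Z$. Put $\Lambda(k)=\log^{1/2}(2+1/|k|)$.

\begin{lemma}\label{A1}
The projection $P$ is bounded on $Z$. For $g\in Z$ and $k\ne0$,
\[
|g(k)|\le C\Lambda(k)\|g\|_Z\quad(k\in\R),\qquad |Pg(k)|\le C\Lambda(k)\|g\|_Z\quad(\Im k\ge0).
\]
Moreover $\|g-g^*\|_{L^\infty}\le C\|g\|_Z$, and $(g-g^*)(k)\to0$ as $k\to0$.
\end{lemma}

\begin{proof}
Write $\mathbf 1_{\R_+}$ as a smooth step plus a bounded function of compact support. The first preserves $\Y$ and $L^2_M$, and the second maps $L^2$ to $L^2_M$. So $P$ is bounded.

The pointwise bounds are clear for $\check g\in L^2_M\subset L^1$. For $F\in\Y(\R_+)$ we have
\[
\int_0^\infty e^{2ikx}F\,dx=-\int_0^\infty D_k(x)F'(x)\,dx,\qquad D_k(x)=\frac{e^{2ikx}-1}{2ik}.
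\]
Here $|D_k|\le\min(x,1/|k|)$, and for real $k$ also $|D_k-D_{-k}|\le2\min(|k|x^2,1/|k|)$. The norms of these two majorants in $L^2(\jb x^{-3}dx)$ are $O(\Lambda(k))$ and $O(1)$, so the Cauchy--Schwarz inequality gives the bounds. The limit follows by density.
\end{proof}

\begin{lemma}\label{A2}
\leavevmode
\begin{enumerate}[(a)]
\item $Z_b$ is a Banach algebra, equal to $Z$ if $M>3/2$. If $\Phi$ is holomorphic near the closure of the range of $g_0\in Z_b$ and $\Phi(0)=0$, then $g\mapsto\Phi(g)$ is analytic from a neighbourhood of $g_0$ in $Z_b$ to $Z_b$.
\item The map $g\mapsto\zeta(e^g-1)$ is entire from $Z$ to $Z_b$.
\item Let $\Phi\in C^\infty(\R^N)$ have bounded derivatives of all positive orders, and let $\Phi(0)=0$. Then $g\mapsto\Phi(g)$ maps the real elements of $Z^N$ continuously to $Z$, and is bounded on bounded sets.
\end{enumerate}
The same holds on $I_\delta$, without the condition $\Phi(0)=0$.
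\end{lemma}

\begin{proof}
We use Meyer's telescoping argument \cite{Me}. Let $\varphi\in C_c^\infty$ be real, even and equal to $1$ near $0$. Put $E_j=\F\varphi(2^{-j}\cdot)\F^{-1}$ for $j\ge0$, $E_{-1}=0$, and $g_j=(E_j-E_{j-1})g$. Treating $g\in Y$ and $g\in H^M$ separately, we find $a_j\ge0$ with $\sum a_j^2\le C\|g\|_Z^2$ and
\[
2^{-j}\|\partial^lg_j\|_{L^2}+\|\partial^l(\zeta g_j)\|_{L^2}\le C_l\,2^{j(l-M)}a_j\qquad(l\ge0).
\]
For $g\in Y$ this holds because $kg_j$ is, up to a constant, the Fourier transform of the derivative of a dyadic piece of $\check g$.

A standard Littlewood--Paley lemma says that $\|\sum v_j\|_{H^m}^2\le C\sum a_j^2$, provided $m>0$ and $\|\partial^lv_j\|_{L^2}\le2^{j(l-m)}a_j$ for $l=0$ and for one integer $l>m$. Applying it with $m=M-1$ and $m=M$, we obtain
\begin{equation}\label{meyer}
\Big\|\sum_j\mu_jg_j\Big\|_Z\le C\Big(\sum_ja_j^2\,\max_{l\le M+1}\big(2^{-jl}\|\partial^l\mu_j\|_{L^\infty}\big)^2\Big)^{1/2}.
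\end{equation}
Since $Z\subset H^{1/2}$ and the $E_j$ are uniformly bounded on $Z$, we also have, by Lemma \ref{A1},
\begin{equation}\label{Ej}
\|\partial^lE_jg\|_{L^\infty}\le C_l2^{jl}\|g\|_Z\quad(l\ge1),\qquad |E_jg(k)|\le C\min\big(\sqrt{j+1},\Lambda(k)\big)\|g\|_Z .
\end{equation}

For (c), write $\Phi(g)=\sum\mu_j\cdot g_j$ with $\mu_j=\int_0^1\nabla\Phi(E_{j-1}g+\tau g_j)\,d\tau$. By \eqref{Ej} and the chain rule, $2^{-jl}\|\partial^l\mu_j\|_{L^\infty}$ is bounded, so \eqref{meyer} gives the bound. If $g^{(i)}\to g$, then
\[
\Phi(g^{(i)})-\Phi(g)=\sum_j\mu_j^{(i)}\cdot(g^{(i)}-g)_j+\sum_j(\mu_j^{(i)}-\mu_j)\cdot g_j .
\]
Both sums tend to $0$ by \eqref{meyer}, the second by dominated convergence in $j$.

For (a), apply \eqref{meyer} and Bernstein's inequality to $fg=\sum f_jE_jg+\sum g_jE_{j-1}f$. If $M>3/2$, then $Z\subset H^{M-1}\subset L^\infty$. Applying (c) to a compactly supported function that agrees with $\Phi$ near the closure of the range of $g_0$, we see that $g\mapsto\Phi(g)$ is locally bounded in $Z_b$. Its value at each $k\ne0$ is analytic in $g$. A locally bounded map that is analytic under a separating family of functionals is analytic \cite[Theorem 3.1]{AN}.

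For (b), write $\zeta(e^g-1)=\sum\mu_jg_j$ with $\mu_j=\zeta\int_0^1\exp(E_{j-1}g+\tau g_j)\,d\tau$. In $\partial^l\mu_j$, the terms with no derivative on $\zeta$ are $O(2^{jl})$, by \eqref{Ej} and the boundedness of $\zeta e^{C\Lambda}$. The others are $O(2^{j(l-1)}e^{C\sqrt{j+1}})=O(2^{jl})$. By \eqref{meyer} and Lemma \ref{A1}, the map is bounded into $Z_b$ on bounded sets. It is therefore analytic, as in (a).

The statements on $I_\delta$ follow by extending $g$ to $\R$, applying the same arguments, and restricting.
\end{proof}

\end{document}
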